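\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\St}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\Vl}{V^u_{\mathrm{loc}}}
\newcommand{\TT}{\mathbb T}

\title[Equilibrium measures without uniform Lyapunov stability]{Equilibrium measures for partially hyperbolic systems without uniform Lyapunov stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

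\begin{abstract}
Climenhaga, Pesin and Zelerowicz constructed unique equilibrium measures for partially hyperbolic sets whose center-stable direction is uniformly Lyapunov stable. We show that stability, and the center-stable Bowen property of the potential, are needed only on a set of positive measure. If forward orbits of unstable leaves are dense, at most one ergodic equilibrium measure charges the stable points. It has local product structure and non-uniform Gibbs bounds, and it is the limit of averaged pushforwards of a packing measure on any unstable leaf. We give a necessary and sufficient condition for its existence. The map is only $C^1$, the center has any dimension, and zero exponents are allowed. Examples show that no unbounded rate of center growth can replace stability, and that Hausdorff-type measures cannot replace the packing measure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
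\tableofcontents

\part{Results and applications}

\section{Introduction}

Let $f$ be a homeomorphism of a compact metric space $\La$, and let $\ph\colon\La\to\mathbb R$ be continuous. An invariant probability measure $\mu$ is an \emph{equilibrium measure} if it maximizes $h_\mu(f)+\int\ph\,d\mu$. For a transitive locally maximal hyperbolic set and a H\"older potential there is exactly one \cite{Bow}.

Climenhaga, Pesin and Zelerowicz \cite[Theorem 4.7]{CPZ} extended this to partially hyperbolic sets with a splitting $E^{cs}\oplus E^u$. They assume that (C1) short center-stable curves stay short under all forward iterates, uniformly; (C2) $f|\La$ is transitive; and (C3) $\La$ has local product structure. They also assume that Birkhoff sums of $\ph$ have uniformly bounded variation along unstable Bowen balls and along center-stable discs (the $u$- and $cs$-Bowen properties). They obtain the unique equilibrium measure by pushing forward a Hausdorff-type measure on an unstable leaf. Condition (C1) is rigid: one periodic orbit with an expanding center direction destroys it.

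In this paper we remove the uniformity in the center-stable direction. Call a point \emph{stable} if (C1), (C3) and the $cs$-Bowen property hold on one center-stable disc through it, whose size and constants may depend on the point. Our standing assumptions are, roughly, that
\begin{itemize}
\item unstable leaves vary continuously in $\La$, and each has a dense forward orbit;
\item $\ph$ has the $u$-Bowen property, as every H\"older potential does.
\end{itemize}
We prove that at most one ergodic equilibrium measure charges the stable points, and that it satisfies a version of each of the four conclusions of \cite[Theorem 4.7]{CPZ}. We also determine exactly when it exists. If the reference measures are uniformly bounded, it is enough that the stable points have positive reference measure in a single leaf. The theorem of \cite{CPZ} is the case in which all points are stable with the same constants. The new cases include
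\begin{itemize}
\item equilibrium measures with negative center-stable exponents, for $C^1$ maps and centers of any dimension, with no pressure gap;
\item centers with both a neutral and a non-uniformly contracted part, as in compact group extensions of Ma\~n\'e's examples. These maps violate (C1) and have no hyperbolic measures.
\end{itemize}

One would like to drop stability altogether, assuming only that the center grows slowly. An example in \cite[\S5]{CPZ} shows that subexponential growth and transitivity do not give uniqueness. We show that uniqueness can fail under our stronger standing assumptions, and for every unbounded growth rate. The stable equilibrium measure can also coexist with others. We do not classify those, and we do not claim that stability is necessary for uniqueness.

We now recall the closest earlier work. Carrasco and Rodriguez-Hertz \cite{CRH} treated center isometries by a different construction. Parmenter and Pollicott \cite{PP} and Dong and Qiao \cite{DQ} relaxed Lyapunov stability, and obtained constructions of equilibrium measures but not uniqueness. For \emph{hyperbolic} measures of $C^{1+\alpha}$ maps, symbolic dynamics gives uniqueness in a homoclinic class \cite{BCS} and conformal leaf measures \cite{BO}. Specification gives uniqueness under a pressure gap when the center is one-dimensional or splits into lines \cite{CT,MP,LL}; this method needs the equilibrium measure to be almost expansive, which excludes an isometric center direction. Measures of maximal $u$-entropy with contracting center were studied in \cite{UVYY} for maps that factor over Anosov.

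The proof in \cite{CPZ} rests on uniform two-sided bounds for partition sums, and these fail here. We use instead a one-sided bound for packings centered at stable points, obtained by a concatenation argument going back to Bowen \cite{Bow}. A supremum construction, familiar from ergodic optimization, turns it into an exact scaling law for conditional measures on the partitions of \cite{LY}. The last step is a Hopf argument, as in \cite{BV,CPZ}. Packings by Bowen balls were used by Feng and Huang \cite{FH}, and the need to choose between Hausdorff and packing measure parallels Sullivan's work on Kleinian groups \cite{Sul}.

Definitions are in \S\S\ref{s:prelim}--\ref{s:pack}, the main results in \S\ref{s:main}, and applications and counterexamples in \S\ref{s:app}. The proofs occupy \S\S\ref{s:basic}--\ref{s:exist}.

\section{Preliminaries}\label{s:prelim}

We write $A=C^{\pm1}B$ for $C^{-1}B\le A\le CB$, both for numbers and for measures. Constants $C,c>0$ may change from line to line.

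\subsection{Partially hyperbolic sets}
Let $M$ be a compact Riemannian manifold, $U\subset M$ open, and $f\colon U\to M$ a $C^1$ diffeomorphism onto its image. Let $\La=f(\La)$ be compact, with a continuous invariant splitting $T_\La M=E^{cs}\oplus E^u$ such that
\[
\|Df^{-1}|E^u(fx)\|\cdot\max\{1,\|Df|E^{cs}(x)\|\}<1\qquad(x\in\La).
\]
All balls are taken in $\La$. For $0\le n\le\infty$ put $d_n(x,y)=\sup_{0\le k\le n}d(f^kx,f^ky)$, and let $B_n(x,s)$ be the open ball for $d_n$. With $\Vl(x)$ the local unstable manifold, put
\[
B^u(x,s)=B(x,s)\cap\Vl(x),\qquad B^u_n(x,s)=B_n(x,s)\cap\Vl(x).
\]
The unstable manifold theorem \cite{HPS} gives $\lambda\in(0,1)$ and $\tau>0$ with two properties.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} For $s<\tau$, the relation ``$y\in\Vl(x)$ and $d(x,y)\le s$'' is closed and symmetric. If $y\in B^u(x,s)$ and $s+t\le\tau$, then $B^u(y,t)\subset B^u(x,s+t)$.
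\item\label{U2} For $s\le\tau$ we have $B_n^u(x,s)=f^{-n}B^u(f^nx,s)$. If $y\in B^u_n(x,\tau)$ and $0\le k\le n$, then $d(f^kx,f^ky)\le\lambda^{n-k}d(f^nx,f^ny)$.
\end{enumerate}
Fix $r=\tau/100$ and $\eps=r/30$. The \emph{plaque} of $x$ is $V(x)=B^u(x,10r)$. A measurable partition $\eta$ is \emph{subordinate} for $\mu$ if, for $\mu$-a.e.\ $x$, the atom $\eta(x)$ is a neighborhood of $x$ in $V(x)$. Its conditional measures are written $\mu_x^\eta$.

\subsection{Equilibrium measures}
Fix a continuous $\ph\colon\La\to\mathbb R$, with Birkhoff sums $S_n\ph$ and topological pressure $P$. By the variational principle \cite[Theorem 9.10]{Wal}, equilibrium measures are those with $h_\mu(f)+\int\ph\,d\mu=P$. Almost every ergodic component of such a measure is again one. Put
\[
w_n(x)=e^{S_n\ph(x)-nP},\qquad a=\sup|\ph-P|.
\]

\subsection{Stable points and blocks}
For $x,y\in\La$, let $[y,x]$ be a point $z\in\La\cap\Vl(y)$ with $d(z,y)\le r$ and $d_\infty(z,x)\le r$, if there is one. By \ref{U2} it is unique. The graph of the bracket is compact, so the bracket is continuous where it is defined.

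\begin{definition}\label{d:stable}
A point $x\in\La$ is \emph{stable} if there are $\delta,Q>0$ such that
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $[y,x]$ exists for every $y\in B(x,\delta)$;
\item\label{S2} $y\mapsto[y,x]$ is uniformly continuous from $(B(x,\delta),d)$ to $(\La,d_\infty)$;
\item\label{S3} $|S_n\ph([y,x])-S_n\ph(x)|\le Q$ for all $y\in B(x,\delta)$ and $n\ge0$.
\end{enumerate}
Let $\St$ be the set of stable points. A \emph{block} is a compact subset of $\St$ on which $\delta$, $Q$ and the modulus of continuity in \ref{S2} can be chosen independently of $x$. A \emph{stable measure} is an ergodic invariant probability measure $\nu$ with $\nu(\St)>0$.
\end{definition}

These are (C3), (C1) and the $cs$-Bowen property for the single set $\{[y,x]:y\in B(x,\delta)\}$. The set $\St$ is Borel and invariant (Lemma \ref{l:blocks}), so a stable measure gives it full measure.

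\section{A packing structure on unstable leaves}\label{s:pack}

An \emph{$s$-packing} of $Z\subset\La$ is a finite family $\F$ of pairs $(y,n)$, with \emph{center} $y\in Z$ and \emph{order} $n\ge0$, such that $d_{\min(n,n')}(y,y')\ge s$ for distinct members $(y,n)$, $(y',n')$. Its \emph{weight} is $w(\F)=\sum_{(y,n)\in\F}w_n(y)$. For $Z$ contained in a plaque, define
\begin{align*}
\bar p(Z)&=\lim_{N\to\infty}\sup\{w(\F):\F\text{ is an $r$-packing of $Z$ with all orders}\ge N\},\\
p(Z)&=\inf\Big\{\sum_{j=1}^\infty\bar p(Z_j):Z=\bigcup_{j=1}^\infty Z_j\Big\}.
\end{align*}
This is our reference measure. It depends only on $f$, $\ph$ and $r$. The reference measure of \cite{CPZ} is the Hausdorff-type Borel measure
\[
m(Z)=\lim_{N\to\infty}\inf\Big\{\sum_iw_{n_i}(y_i):Z\subset\bigcup_iB^u_{n_i}(y_i,r),\ n_i\ge N\Big\},
\]
up to a harmless shift by one in the order of Bowen balls.

\section{Main results}\label{s:main}

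\subsection{Assumptions on the map and the potential}\label{s:ass}
We assume the following throughout.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} For each $\theta>0$ there is $\delta>0$ such that, if $d(x,y)\le\delta$, every point of $B^u(x,r)$ is at distance less than $\theta$ from $B^u(y,2r)$.
\item\label{H2} For all $x\in\La$ and $s>0$, the set $\bigcup_{k\ge0}f^kB^u(x,s)$ is dense in $\La$.
\item\label{H3} There is $Q_u$ such that $|S_n\ph(y)-S_n\ph(x)|\le Q_u$ whenever $y\in B^u_n(x,\tau)$.
\end{enumerate}
Condition \ref{H1} is automatic if $\La=M$ or $\La$ is an attractor. Condition \ref{H3} is the $u$-Bowen property; by \ref{U2} it holds for H\"older potentials. Nothing is assumed about the integrability of $E^{cs}$ or about growth along it, beyond domination.

\subsection{Statements of main results}

\begin{theorem}\label{t:finite}
The set function $p$ is a Borel measure on each plaque, and it is $\sigma$-finite on $\St\cap V(x)$. For every block $K$ we have $\sup_xp(K\cap V(x))<\infty$.
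\end{theorem}

The next theorem is our main result.

\begin{theorem}\label{t:main}
There is at most one stable equilibrium measure. If there is one, it has the following properties; we call it $\mu$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item\label{m1} For every $x\in\La$, the set $\St$ has positive $p$-measure in every nonempty open subset of $V(x)$, and $p$-almost every point of $\St\cap V(x)$ is generic for $\mu$. In particular, for every Borel set $Z\subset\St\cap V(x)$ with $0<p(Z)<\infty$,
\[
\frac1n\sum_{k=0}^{n-1}\frac{f^k_*(p|_Z)}{p(Z)}\longrightarrow\mu\quad\text{in the weak* topology}.
\]
\item\label{m2} The support of $\mu$ is $\La$. For every block $K$ and every sufficiently small $s>0$ there is $C$ such that, for all $x\in K$ and $n\ge0$,
\[
\mu(B_n(x,s))\ge C^{-1}w_n(x),\qquad\mu(B_n(x,s)\cap f^{-n}K)\le Cw_n(x).
\]
\item\label{m3} We have $p(V(x))<\infty$ for $\mu$-a.e.\ $x$. There is $C_0$ such that for every subordinate partition $\eta$ and $\mu$-a.e.\ $x$,
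\[
\mu^\eta_x=C_0^{\pm1}\,\frac{p|_{\eta(x)}}{p(\eta(x))}.
\]
\item\label{m4} The measure $\mu$ has local product structure, in the following sense. For every block $K$ there are $\delta,C>0$ such that, if $Z\subset K\cap B^u(x,\delta)$ is compact and $p(Z)>0$, then the sets $[y,Z]$ with $d(y,x)\le\delta$ partition a set $R$ of positive measure. The conditional measure of $\mu|_R$ on almost every $[y,Z]$ is $C^{\pm1}$ times the image of $p|_Z/p(Z)$ under $z\mapsto[y,z]$.
\end{enumerate}
\end{theorem}

Whether $\mu$ exists can be read from the reference measure.

\begin{theorem}\label{t:exist}
\begin{enumerate}[label=\upshape(\arabic*)]
\item\label{e1} A stable equilibrium measure exists if and only if, for some block $K$ and some $x\in\La$,
\begin{equation}\label{e:rec}
\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}p\big(V(x)\cap K\cap f^{-k}K\big)>0.
\end{equation}
\item\label{e2} If $\sup\{h_\nu(f)+\int\ph\,d\nu:\nu\text{ ergodic and not stable}\}<P$, then $(\La,f,\ph)$ has exactly one equilibrium measure, and it is stable.
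\end{enumerate}
\end{theorem}

When $p$ is bounded, one leaf suffices and the original measure $m$ can be used. Below, $h^u_\nu(f)$ is the unstable entropy of \cite{LY,HHW}, recalled in \S\ref{s:part}.

\begin{theorem}\label{t:bdd}
Suppose that $\sup_xp(V(x))<\infty$, and that $p(\St\cap V(x))>0$ for at least one $x$. Then the stable equilibrium measure $\mu$ exists, $m=C^{\pm1}p$ on every plaque, and $m$-almost every point of every plaque is stable. Hence Theorem \ref{t:main} holds with $m$ in place of $p$, and one may take $Z=V(x)$ in \ref{m1} for every $x$. Moreover, $\mu$ is the only ergodic measure with $h^u_\mu(f)+\int\ph\,d\mu=P$.
\end{theorem}

\begin{remark}
These results contain \cite[Theorem 4.7]{CPZ}. Under its hypotheses, \ref{H1} follows from (C3), \ref{H2} is \cite[Lemma 6.2]{CPZ}, and $\La$ itself is a block. Theorem \ref{t:exist}\ref{e2} then gives existence and uniqueness, Theorems \ref{t:finite} and \ref{t:main}\ref{m1} give the hypotheses of Theorem \ref{t:bdd}, and \ref{m2} with $K=\La$ is the Gibbs property.
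\end{remark}

\section{Applications}\label{s:app}

\subsection{Centers with neutral and contracting parts}

\begin{theorem}\label{t:app}
Let $\La=M$ satisfy \ref{H2}. Let $E^0\subset E^{cs}$ be a continuous invariant subbundle with $\sup_{n\ge0}\|Df^n|E^0\|<\infty$. Assume either that $E^0=0$ and $\ph$ is H\"older, or that $\ph$ is $C^1$ and $\sup_{n\ge0}\|d(S_n\ph)|E^0\|<\infty$. Then every ergodic measure whose Lyapunov exponents on $E^{cs}/E^0$ are all negative is stable. Hence at most one ergodic equilibrium measure has this property, and it satisfies \ref{m1}--\ref{m4}.
\end{theorem}

\begin{proof}
Let $\nu$ be such a measure, and let $\bar Df$ be the map induced on $E^{cs}/E^0$. Choose $q$ with $\int\log\|\bar Df^q\|\,d\nu<0$. Apply the ergodic theorem to $f^q$ and use uniform continuity. For $x$ in a set of positive measure we get $C,c,s>0$ such that $\|\bar Df^k_y\|\le Ce^{-ck}$ whenever $y\in B_n(x,s)$ and $k\le n$.

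For such $y$ and a unit vector $v\in E^{cs}(y)$, write $Df^kv=v_k+v_k'$ with $v_k\in E^0$ and $v'_k\perp E^0$. Put $e_0=v_0$ and $e_k=v_k-Df\,v_{k-1}\in E^0$. For $k\le n$, both $v'_k$ and $e_k$ are $O(e^{-ck})$. We have
\[
v_k=\sum_{j\le k}Df^{k-j}e_j,\qquad d(S_k\ph)v=\sum_{j<k}\big(d\ph(v_j')+d(S_{k-j}\ph)e_j\big),
\]
the second identity when $\ph$ is $C^1$. So $Df^kv$ and $d(S_k\ph)v$ are bounded independently of $y$ and of $k\le n$.

By \cite[Theorem 5.5]{HPS} there is a continuous, locally invariant family of $C^1$ discs $D(z)\ni z$ tangent to a narrow cone around $E^{cs}$. A vector in this cone has norm comparable to that of its $E^{cs}$ component. By induction on $n$, the $n$th image of a sufficiently small disc $D\subset D(x)$ around $x$ lies in $D(f^nx)\cap B(f^nx,s)$, and the maps $f^n|D$ have a common Lipschitz constant. By domination, $D$ is tangent to $E^{cs}$. In the $C^1$ case the functions $S_n\ph|D$ therefore have a common Lipschitz constant too. In the H\"older case $D$ is contracted exponentially, so they have bounded oscillation. For $y$ near $x$, the leaf $\Vl(y)$ crosses $D$ at a point depending continuously on $y$, and this point is $[y,x]$. Thus $x$ is stable.
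\end{proof}

The theorem applies to compact group extensions, with $E^0$ tangent to the fibers and $\ph$ a $C^1$ function of the base point. It also applies to time-one maps of partially hyperbolic flows, with $E^0$ the flow direction and $\ph=\int_0^1\psi\circ f^t\,dt$ for a $C^1$ function $\psi$.

\begin{example}
Let $T$ be a $C^2$ partially hyperbolic diffeomorphism with one-dimensional center and minimal unstable foliation, whose unstable and stable topological entropies satisfy $h^u>h^s$. Ma\~n\'e's examples are of this kind, and an ergodic measure of $T$ with non-negative center exponent has entropy at most $h^s$; see \cite{MP}. Let $f$ be a smooth compact group extension of $T$ satisfying \ref{H2}, for instance the product with an irrational rotation. Let $\ph$ be a $C^1$ function of the base point with $\sup\ph-\inf\ph<h^u-h^s$. Group extensions preserve entropy, so Theorems \ref{t:app} and \ref{t:exist}\ref{e2} give a unique equilibrium measure, satisfying \ref{m1}--\ref{m4}.
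\end{example}

\subsection{Limits of the theorem}
The first example is a slow version of Furstenberg's \cite{Fur}.

\begin{example}[No unbounded growth rate can replace stability]
Let $a_n\to\infty$. We construct a $C^\infty$ map of $\TT^4$ satisfying \ref{H1} and \ref{H2}, with $\|Df^n|E^{cs}\|\le a_n$ for large $n$, and with uncountably many ergodic measures of maximal entropy.

Choose inductively the continued fraction denominators $q_k$ of an irrational $\omega$, and increasing integers $n_k$, so that $a_n\ge50+40(q_1+\dots+q_k)$ for $n\ge n_k$, and $q_{k+1}\ge2^kq_k^kn_k$. The function $h(t)=\sum_kk^{-1}\cos2\pi q_kt$ is in $L^2$. It is not a.e.\ equal to a continuous function, because its Fourier coefficients are non-negative and not summable. The function $\psi(t)=h(t+\omega)-h(t)$ is $C^\infty$, and its Birkhoff sums satisfy
\[
|(S_n\psi)'|\le40\sum_kq_k\min\{1,n/q_{k+1}\}\le a_n-1\qquad(n\ge n_1).
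\]
So $g(t,t')=(t+\omega,t'+\psi(t))$ has $\|Dg^n\|\le a_n$ for $n\ge n_1$. Over an irrational rotation, a continuous function of mean zero is either a continuous coboundary or defines a transitive skew product on $\TT\times\mathbb R$ \cite[Chapter 14]{GH}. Hence $g$ is transitive on $\TT^2$. Being distal, it is minimal and has zero entropy. Each graph of $h+c$ carries an ergodic measure $\nu_c$. Take $f=A\times g$, where $A$ is a sufficiently strong hyperbolic automorphism of $\TT^2$. Then \ref{H2} holds, and every $\mathrm{Leb}\times\nu_c$ has maximal entropy.
\end{example}

\begin{example}[Packing measure and blocks are needed]
Let $\La=\{0,1\}^{\mathbb Z}$ be a horseshoe, in which points of a plaque share their coordinates $x_i$ for $i\le0$. Let $t_k=c(k+1)^{-3}$ with $\sum_{k\ge0}t_k=1$, and put $t_{-1}=1$. Define $\ph(x)=\log(t_k/t_{k-1})$ if $x_{-k}\cdots x_0=10^k$, and $\ph(x)=0$ if $x_i=0$ for all $i\le0$. Then \ref{H1}--\ref{H3} hold. By Hofbauer \cite{Hof}, $P=0$ and there are two ergodic equilibrium measures. One is the mass at the fixed point $\bar0$. The other is the renewal measure $\mu$, in which the words $10^k$ occur independently with probabilities $t_k$. Every point with a $1$ in its past is stable, so $\mu$ is stable. Thus the stable equilibrium measure need not be the only equilibrium measure.

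On a typical plaque, a long cylinder of length $n$ ending in $10^k$, $k\ge1$, has conditional measure comparable to $w_n\sum_{j\ge k}t_j/t_k\asymp k\,w_n$. So the upper Gibbs bound fails without the restriction to blocks. Almost every point contains $10^k$ infinitely often for every $k$. Covering such points by the cylinders that end at the first occurrence of $10^k$ after time $N$ costs total weight $O(1/k)$. Hence $m$ vanishes on a set of full conditional measure, and \ref{m3} is false for $m$.
\end{example}

Finally, transitivity cannot replace \ref{H2}. The transitive Kan-type skew products of \cite{CGS} have two invariant tori, each carrying a measure of maximal entropy with negative center exponent. Both measures are stable, by the proof of Theorem \ref{t:app}.

\part{Proofs}

\section{Basic properties of reference measures}\label{s:basic}

\subsection{Blocks and uniform minimality}
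For $0<\delta\le\theta\le r/4$, let $T(\theta,\delta,Q)$ be the closed set of points $x$ that satisfy \ref{S1}, \ref{S3} and
\[
d_\infty([y,x],x)\le\theta\quad\text{for all }y\in B(x,\delta).
\]
For such $x,y$ we have $[y,x]\in B^u(y,2\theta)$. For each $\theta$, countably many of these sets cover $\St$. For each $\theta$, a block lies in one of them, with $Q$ independent of $\theta$.

\begin{lemma}\label{l:blocks}
The set $\St$ is Borel, and a finite Borel measure carried by $\St$ is carried by countably many blocks. Finite unions of blocks are blocks, and so are their images under $f^{\pm1}$. If $K$ is a block and $\delta'$ is small, then $\{[y,x]:x\in K,\ d(y,x)\le\delta'\}$ is a block.
\end{lemma}

\begin{proof}
For fixed $\delta,Q,j,\delta_j$, the conditions \ref{S1}, \ref{S3} and
\[
y,y'\in B(x,\delta),\ d(y,y')<\delta_j\ \Longrightarrow\ d_\infty([y,x],[y',x])\le1/j
\]
are closed conditions on $x$. This gives measurability. Choosing each $\delta_j$ so as to discard a summably small amount of measure gives the second claim. The rest follows from uniqueness of the bracket. For $x$ in a block and $y,y'$ uniformly close to $x$, we have $[f^{\pm1}y,f^{\pm1}x]=f^{\pm1}[y,x]$ and $[y',[y,x]]=[y',x]$.
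\end{proof}

\begin{lemma}\label{l:dense}
For all $s,\delta>0$ there is $N$ such that $\bigcup_{k\le N}f^kB^u(x,s)$ meets every ball of radius $\delta$, for every $x$.
\end{lemma}

\begin{proof}
Assume $s\le r$. By \ref{H2}, each $x$ has an $N$ that works for $s/2$ and $\delta/2$. By \ref{H1}, this $N$ works for $s$ and $\delta$ at all nearby points. Compactness finishes the proof.
\end{proof}

\subsection{Behavior under iteration and holonomy}

\begin{lemma}\label{l:p}
The set function $p$ is a Borel measure on each plaque, and the following hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{pa} On a plaque, using $s$-packings with $s\le r$ changes $\bar p$ and $p$ by a factor bounded in terms of $s$.
\item\label{pb} If $Z\subset B^u_n(y,10r)$, then $p(Z)=e^{\pm Q_u}w_n(y)\,p(f^nZ)$.
\item\label{pc} If $Z\subset T(\theta,\delta,Q)\cap B(y,\delta)$ lies in a plaque, then $z\mapsto[y,z]$ is injective on $Z$, and $p([y,Z])=C^{\pm1}p(Z)$ with $C=C(Q)$.
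\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{U2}, two points of a plaque with $d_n\ge s$ have $d_{n+\ell}\ge r$ as soon as $\lambda^\ell r\le s$. Therefore $\bar p$ is additive on sets at positive distance. So $p$ is a metric outer measure, and Borel sets are measurable. Also, adding $\ell$ to all orders turns an $s$-packing into an $r$-packing and changes its weight by at most $e^{\ell a}$. This gives \ref{pa}.

For \ref{pb}, the map $(z,k)\mapsto(f^nz,k-n)$ matches packings of $Z$ of orders at least $n$ with packings of $f^nZ$, and \ref{H3} compares the weights. For \ref{pc}, the map $z\mapsto[y,z]$ changes every $d_n$ by at most $2\theta\le r/2$, and every weight by a factor at most $e^Q$. It is injective by \ref{U2}. It and its inverse send $r$-packings to $r/2$-packings, so \ref{pa} applies.
\end{proof}

\subsection{An upper bound for packings}

\begin{lemma}\label{l:tree}
For each $s\in(0,r]$ there is $C_1$ with the following property. For every $N$ there is $x\in\La$ such that every $s$-packing of $B^u(x,r)$ with orders at most $N$ has weight at most $C_1$.
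\end{lemma}

\begin{proof}
Choose $\ell\ge1$ with $r\sum_{i\ge1}\lambda^{i\ell}\le s/4$, and put $C_1=2e^{Q_u+\ell a}$. Suppose that, for some $N$, every $B^u(x,r)$ has an $s$-packing $\F_x$ with orders at most $N$ and weight greater than $C_1$. Build a tree of pairs, starting from any $(x,0)$, in which the children of $(y,n)$ are
\[
(f^{-n}z,\ n+k+\ell),\qquad(z,k)\in\F_{f^ny}.
\]
Their centers lie in $B^u_n(y,r)$, so by \ref{H3} their total weight is at least $2w_n(y)$. Generation $g$ therefore has weight at least $2^g$, and its orders lie in $[g\ell,g(N+\ell)]$.

By \ref{U2} and the choice of $\ell$, the centers of all descendants of $(y,n)$ stay within $s/4$ of the orbit of $y$ up to time $n-\ell$. Two siblings are $s$ apart at a time that is at least $\ell$ less than both of their orders. So each generation is an $s/2$-packing. Some order $n\in[g\ell,g(N+\ell)]$ carries weight at least $2^g/(g(N+\ell))$ in generation $g$, and the corresponding centers form an $(n,s/2)$-separated set. Letting $g\to\infty$ gives $P\ge P+\frac{\log2}{N+\ell}$, which is absurd.
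\end{proof}

\begin{proposition}\label{p:upper}
If $\theta\le s/4$ and $s\le r$, then the $s$-packings of $T(\theta,\delta,Q)$ have bounded weight. In particular, the $s$-packings of a block have bounded weight for every $s>0$.
\end{proposition}

\begin{proof}
It suffices to treat a subset $Z$ of diameter less than $\delta/2$. Let $\F$ be an $s$-packing of $Z$, and take $N$ from Lemma \ref{l:dense} for $r/2$ and $\delta/2$. For every $x$ there are $k\le N$ and $y\in f^kB^u(x,r/2)$ with $Z\subset B(y,\delta)$. The pairs $(f^{-k}[y,z],n+k)$, for $(z,n)\in\F$, form an $s/2$-packing of $B^u(x,r)$. Its weight is at least $e^{-Q-Na}w(\F)$, and its orders are bounded independently of $x$. Lemma \ref{l:tree} gives $w(\F)\le e^{Q+Na}C_1(s/2)$.
\end{proof}

Since $p\le\bar p$, Lemma \ref{l:p} and Proposition \ref{p:upper} prove Theorem \ref{t:finite}.

\begin{lemma}\label{l:lower}
Suppose that $p(\St\cap V(x))>0$ for some $x$. Then for every $s\in(0,r]$ there are a block $K_s$ and $c>0$ such that
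\[
p\big(B^u_n(y,s)\cap f^{-n}K_s\big)\ge c\,w_n(y)\qquad(y\in\La,\ n\ge0).
\]
\end{lemma}

\begin{proof}
By Theorem \ref{t:finite} and Lemma \ref{l:blocks}, there is a block $Z\subset V(x)$ with $p(Z)>0$. Choose $\delta$ so that $Z\subset T(s/4,\delta,Q)$ and $Z'=\{[y,z]:z\in Z,\ d(y,z)\le\delta\}$ is a block. Pass to a compact subset of $Z$ of positive measure and diameter less than $\delta/2$. Take $N$ from Lemma \ref{l:dense} for $s/2$ and $\delta/2$. Then every $B^u(y,s)$ contains a set $f^{-k}[y',Z]$ with $k\le N$ and $Z\subset B(y',\delta)$. This set lies in $K_s=\bigcup_{k\le N}f^{-k}Z'$, and its measure is bounded below by Lemma \ref{l:p}. This proves the case $n=0$, and Lemma \ref{l:p}\ref{pb} gives the rest.
\end{proof}

\section{Conditional measures}\label{s:cond}

\subsection{Partitions and entropy}\label{s:part}
Let $\nu$ be an ergodic measure, and let $\alpha$ be a finite Borel partition into sets of diameter less than $\eps$. Write $\alpha_0^n=\bigvee_{k=0}^nf^{-k}\alpha$, and define
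\[
\xi(x)=\{y\in B^u(x,\eps):\alpha(f^{-n}y)=\alpha(f^{-n}x)\text{ for all }n\ge0\}.
\]
By \ref{U1}, lying on the same local leaf is a closed equivalence relation on the closure of each element of $\alpha$. So $\xi$ is the join of an increasing sequence of finite Borel partitions. Put $\nu_x=\nu_x^\xi$ and $\xi_n=f^{-n}\xi=\xi\vee\alpha_0^n$. Then $\xi_n(y)\subset B^u_n(y,\eps)$, so the $\xi_n$ increase to the partition into points.

\begin{lemma}\label{l:entropy}
If $\nu$ is stable, then $h_\nu(f)=h_\nu(f,\alpha)=H_\nu(f^{-1}\alpha\mid\xi)$.
\end{lemma}

\begin{proof}
Since $\xi$ refines $\bigvee_{n\ge0}f^n\alpha$, we have $H_\nu(f^{-1}\alpha\mid\xi)\le h_\nu(f,\alpha)\le h_\nu(f)$. For the converse, let $\beta$ be a finite Borel partition that refines $\alpha$ and is refined by $\xi$, and let $\gamma>0$. We first find a finite partition $\kappa$ with
\begin{equation}\label{e:fano}
H_\nu(f^{-j}\beta\mid\kappa\vee\alpha_0^j)\le\gamma\quad\text{for all large }j.
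\end{equation}
By Lusin's theorem there is a block $K$, of measure as close to $1$ as we wish, that meets each element of $\beta$ and of every $f^n\alpha$ in a compact set. There are $L$ and $\theta\le\eps$ with the following property. If $x,y\in K$ lie in the same element of $f^n\alpha$ for $0\le n\le L$, and $x$ is within $\theta$ of $B^u(y,2\eps)$, then $\beta(x)=\beta(y)$. Indeed, otherwise a limit of counterexamples gives $x,y\in K$ with $\xi(x)=\xi(y)$ and $\beta(x)\ne\beta(y)$.

Choose $\delta$ with $K\subset T(\theta,\delta,Q)$, and let $\kappa$ have diameter less than $\delta$. Suppose that $j\ge L$ and that $x,y\in K\cap f^{-j}K$ lie in one element of $\kappa\vee\alpha_0^j$. Then $z=[y,x]$ satisfies $d_j(z,y)<2\eps$. So $f^jz\in B^u(f^jy,2\eps)$, while $d(f^jz,f^jx)\le\theta$. Hence $\beta(f^jx)=\beta(f^jy)$. Thus $\kappa\vee\alpha_0^j$ determines $f^{-j}\beta$ off a set of measure at most $2(1-\nu(K))$. Fano's inequality gives \eqref{e:fano}.

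Now, for large $j$,
\[
H_\nu(f^{-j}\beta\mid\kappa\vee\beta_0^{j-1})\le H_\nu(f^{-j}\alpha\mid f^{-(j-1)}\beta)+\gamma.
\]
Averaging over $j$ and letting $\gamma\to0$ gives $h_\nu(f,\beta)\le H_\nu(f^{-1}\alpha\mid\beta)$. As $\beta$ increases to $\xi$, the right side tends to $H_\nu(f^{-1}\alpha\mid\xi)$. The left side tends to $h_\nu(f)$, because the $\xi_n$ separate points.
\end{proof}

From now on we choose $\alpha$ as in \cite{LY}. By Fubini's theorem, $\sum_n\nu\{y:|d(y,b)-t|\le\lambda^n\}<\infty$ for each $b$ and almost every radius $t$. Let $\alpha$ be generated by a finite cover by small balls with such radii. The Borel--Cantelli lemma and \ref{U2} give a measurable function $\rho\le\eps$, positive almost everywhere, with $B^u(x,\rho(x))\subset\xi(x)$. Hence
\begin{equation}\label{e:atoms}
B^u_n(y,\rho(f^ny))\subset\xi_n(y)\subset B^u_n(y,\eps).
\end{equation}
The unstable entropy is $h^u_\nu(f)=H_\nu(f^{-1}\xi\mid\xi)=H_\nu(f^{-1}\alpha\mid\xi)$.

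We will use two facts repeatedly. First, atoms of the $\xi_n$ are nested or disjoint. So any family of atoms $\xi_n(y)\subset\xi(x)$ has a disjoint subfamily with the same union. If $\rho(f^ny)\ge\rho_0$ for all of them, then by \eqref{e:atoms} any finitely many of the retained pairs $(y,n)$ form a $\rho_0$-packing. Second, if $q$ is a finite measure on $\xi(x)$, the martingale theorem says that $q(\xi_n(y))/\nu_x(\xi_n(y))$ converges $\nu_x$-a.e.\ to the density of the absolutely continuous part of $q$.

\subsection{A scaling law}

\begin{proposition}\label{p:scale}
Suppose that $h^u_\nu(f)+\int\ph\,d\nu=P$. Suppose also that there is a set $K$ of positive measure such that, for each $s>0$, the $s$-packings of $K\cap\xi(x)$ have weight bounded independently of $x$. Then there is a finite measurable function $u$ such that
\begin{equation}\label{e:conf}
\nu_y(\xi_n(y))=w_n(y)\,e^{u(f^ny)-u(y)}\quad\text{for a.e.\ $y$ and all }n\ge0.
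\end{equation}
Let $G$ be any set with $\nu(G)>1/2$ on which $u$ is bounded and $\rho\ge\rho_0>0$. There is $C$ such that, for a.e.\ $x\in G$,
\begin{gather}
\nu_x(\xi_n(y))=C^{\pm1}w_n(y)\quad\text{for $\nu_x$-a.e.\ $y$ and all $n$ with }f^ny\in G,\label{e:G}\\
\nu_x\le C\,p\quad\text{on }\xi(x).\label{e:below}
\end{gather}
\end{proposition}

\begin{proof}
Shrink $K$ so that $\rho\ge s>0$ on it. The function $\Phi(y)=-\log\nu_y(\xi_1(y))+\ph(y)-P$ has integral zero. By invariance of $\nu$,
\[
S_n\Phi(y)=\log\frac{w_n(y)}{\nu_y(\xi_n(y))}.
\]
Define
\[
u(y)=\sup\{S_n\Phi(y):n\ge0,\ f^ny\in K\}.
\]
Then $u>-\infty$ a.e., and $u\ge\Phi+u\circ f$. Up to a null set, $K\cap\xi(x)\cap\{u>t\}$ is covered by atoms $\xi_n(y)$ with $y,f^ny\in K$ and $\nu_x(\xi_n(y))<e^{-t}w_n(y)$. Passing to a disjoint subfamily and using the bound on packings gives $\nu_x(K\cap\{u>t\})\le Ce^{-t}$. So $u<\infty$ a.e.\ on $K$. The set $\{u<\infty\}$ is forward invariant mod $0$, so it has full measure.

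Put $g=u-u\circ f-\Phi\ge0$. For a.e.\ $y$, the averages $\frac1nS_ng=\frac1n(u-u\circ f^n-S_n\Phi)$ tend to $0$ along the times of return to a set on which $u$ is bounded. The ergodic theorem gives $g=0$ a.e., which is \eqref{e:conf}.

Since $\nu(G)>1/2$, for a.e.\ $x$ and $\nu_x$-a.e.\ $y$ there is $n\ge0$ with $f^{-n}x,f^{-n}y\in G$. These two points lie in the same atom of $\xi_n$. Comparing \eqref{e:conf} at the two points gives $|u(y)-u(x)|\le2\sup_G|u|+Q_u$. This proves \eqref{e:G}.

Finally, let $Z\subset\xi(x)$ be any set, and fix $N$. Up to a $\nu_x$-null set, $Z$ is covered by atoms $\xi_n(y)$ with $y\in Z$, $n\ge N$ and $f^ny\in G$, for which \eqref{e:G} holds. Pass to a disjoint subfamily and use Lemma \ref{l:p}\ref{pa}. The outer $\nu_x$-measure of $Z$ is at most $C\bar p(Z)$, and \eqref{e:below} follows.
\end{proof}

\subsection{Comparison with the packing measure}\label{s:comp}
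Let $\nu$ now be a stable equilibrium measure. By Lemma \ref{l:entropy} and Proposition \ref{p:upper}, Proposition \ref{p:scale} applies, and we may take $G$ to be a block. Our aim is to reverse \eqref{e:below}. To do so we place copies of one fixed conditional measure throughout every leaf.

Choose $\delta,Q$ with $G\subset T(\eps,\delta,Q)$. Fix a typical $x_0\in G$ and a compact set $Z\subset G\cap\xi(x_0)$ with $\nu_{x_0}(Z)>0$ and diameter less than $\delta/3$. Let $O$ be a ball of radius $\delta/3$ centered in $Z$. If $f^kv\in O$, define
\[
\pi_{v,k}(z)=f^{-k}[f^kv,z]\in B^u_k(v,2\eps)\quad(z\in Z),\qquad\omega_{v,k}=(\pi_{v,k})_*(\nu_{x_0}|_Z).
\]
By \eqref{e:below} and Lemma \ref{l:p},
\begin{equation}\label{e:copy}
w_k(v)\,\omega_{v,k}\le C\,p.
\end{equation}
Call $(v,k)$ \emph{admissible for $x$} if $f^kv\in O$, $v\in V(x)$ and $d(v,x)+2\eps\lambda^k\le\rho(x)$. In that case $B^u_k(v,2\eps)\subset\xi(x)$.

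\begin{lemma}\label{l:ac}
For a.e.\ $x$, we have $\omega_{v,k}\ll\nu_x$ for every pair $(v,k)$ admissible for $x$.
\end{lemma}

\begin{proof}
The mass of the singular part of $\omega_{v,k}$ with respect to $\nu_x$ is a Borel function of $(x,v)$. So the set of $x$ for which it exceeds a given number, for some admissible $(v,k)$, is analytic and hence measurable. Suppose the lemma is false. Using \eqref{e:copy}, we find $k$, $c>0$ and a set $A$ of positive measure on which $u$ is bounded, with the following property. For each $x\in A$ there are an admissible $(v,k)$ and a compact set $E(x)\subset\pi_{v,k}(Z)$ with $\nu_x(E(x))=0$ and $p(E(x))\ge c$.

For typical $y\in G$ and $n$ with $f^ny\in A$, put $E_n(y)=f^{-n}E(f^ny)\subset\xi_n(y)$. By invariance and Lemma \ref{l:p}\ref{pb},
\begin{equation}\label{e:hole}
\nu_y(E_n(y))=0,\qquad p(E_n(y))\ge ce^{-Q_u}w_n(y).
\end{equation}

\emph{Step 1: for $n\ge n^*$, all the sets $E_n(y)$ lie in one set $T(r/4,\delta^*,Q^*)$.}
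Choose $\theta_2\le\eps$ so that $d(v,v')<\theta_2$ implies $d_k(v,v')<\delta/3$. Let $\theta_1\le\eps$ be the number that \ref{H1} associates with $\theta_2$. Choose $\delta^*$ with $G\subset T(\theta_1,2\delta^*,Q)$, and $n^*$ with $\lambda^{n^*}\eps<\delta^*$.

Let $t\in E_n(y)$, and write $f^nt=\pi_{v,k}(z)$, where $v\in B^u(f^ny,\eps)$. Let $y'\in B(t,\delta^*)$. Then $d(y',y)<2\delta^*$, so $y_1=[y',y]$ exists and $d_\infty(y_1,y)\le\theta_1$. By \ref{H1} there is $v'\in B^u(f^ny_1,3\eps)$ with $d(v,v')<\theta_2$. Then $Z\subset B(f^kv',\delta)$, and we can define
\[
t'=f^{-n-k}[f^kv',z].
\]
We have $f^nt'\in B^u_k(v',2\eps)$. Hence $t'\in B^u_n(y_1,5\eps)\subset B^u(y',7\eps)$. We compare the orbits of $t$ and $t'$ on three intervals.
\begin{itemize}
\item On $[0,n]$ they follow $y$ and $y_1$. They are within $7\eps$, and their Birkhoff sums differ by at most $2Q_u+Q$.
\item On $[n,n+k]$ they follow $v$ and $v'$. They are within $5\eps$, and the sums differ by at most $2ka$.
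\item After time $n+k$ both follow $z$. They are within $2\eps$, and the sums differ by at most $2Q$.
\end{itemize}
Since $7\eps<r/4$, we get $t'=[y',t]$. This proves Step 1, with $Q^*=2Q_u+3Q+2ka$.

\emph{Step 2.} Fix a typical $x$ with $\nu_x(G)>0$. For each $n\ge n^*$ and each atom of $\xi_n$ in $\xi(x)$ that contains a typical $y\in G\cap f^{-n}A$, select one set $E_n(y)$. Let $E$ be the union of these countably many sets. By Step 1 and Proposition \ref{p:upper}, the measure $q=p|_E$ is finite. By \eqref{e:hole}, it is singular with respect to $\nu_x$. Hence $q(\xi_n(y))/\nu_x(\xi_n(y))\to0$ for $\nu_x$-a.e.\ $y$.

On the other hand, almost every $y\in G\cap\xi(x)$ visits $A$ infinitely often. At those times, \eqref{e:hole} and \eqref{e:conf} bound the ratio below by $c\exp(u(y)-\sup_Au-2Q_u)$. This is a contradiction.
\end{proof}

\begin{proposition}\label{p:equiv}
There is $C$ such that $p=C^{\pm1}\nu_x$ on $B^u(x,\rho_0/2)$ for a.e.\ $x\in G$.
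\end{proposition}

\begin{proof}
Let $(v,k)$ be admissible for $x$, and fix $\ell$ with $3\eps\lambda^\ell\le\rho_0$. By Lemma \ref{l:ac}, for $\nu_{x_0}$-a.e.\ $z\in Z$ the point $t=\pi_{v,k}(z)$ is typical for $\nu_x$. Both $z$ and $t$ visit $G$ with frequency greater than $1/2$. So there are arbitrarily large $n$ with $f^nz\in G$ and $f^{n'}t\in G$, where $n'=n+k+\ell$.

If $\pi_{v,k}(z')\in\xi_{n'}(t)$, then $d_{n+\ell}(z,z')<3\eps$, so $z'\in B^u_n(z,\rho_0)\subset\xi_n(z)$. Applying \eqref{e:G} at $x_0$ and at $x$, we get
\[
\omega_{v,k}(\xi_{n'}(t))\le\nu_{x_0}(\xi_n(z))\le Cw_n(z)\le C\frac{w_{n'}(t)}{w_k(v)}\le C\frac{\nu_x(\xi_{n'}(t))}{w_k(v)}.
\]
By the martingale theorem, $w_k(v)\omega_{v,k}\le C\nu_x$. Since $\omega_{v,k}$ has mass $\nu_{x_0}(Z)$, this gives
\begin{equation}\label{e:adm}
\nu_x(B^u_k(v,2\eps))\ge c\,w_k(v),
\end{equation}
with $c$ independent of $x,v,k$.

Now let $y$ be any point of $B^u(x,\rho_0/2)$, and let $3\eps\lambda^n\le\rho_0/2$. Lemma \ref{l:dense}, applied to $B^u(f^ny,\eps)$ and $O$, gives $v\in B^u_n(y,\eps)$ and $k\in[n,n+N]$ with $f^kv\in O$. This pair is admissible, so \eqref{e:adm} yields
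\[
\nu_x(B^u_n(y,3\eps))\ge c\,w_n(y).
\]
For the members of an $r$-packing these balls are disjoint, and their diameters tend to $0$ with $1/n$. Hence $p(Y)\le\bar p(Y)\le C\nu_x(Y)$ for every compact $Y\subset B^u(x,\rho_0/2)$. The inequality $p\le C\nu_x$ passes to open sets by exhaustion, and then to Borel sets by outer regularity of $\nu_x$. The opposite inequality is \eqref{e:below}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $\nu$ be any stable equilibrium measure, and keep the notation of \S\ref{s:comp}. We prove \ref{m1}--\ref{m4} for $\nu$. Uniqueness will follow from \ref{m1}.

\subsection{Conditional measures and full support}
For a.e.\ $x$ there is a least $N=N(x)$ with $f^{-N}x\in G$ and $10r\lambda^N<\rho_0/2$. Then $f^{-N}V(x)\subset B^u(f^{-N}x,\rho_0/2)$. Proposition \ref{p:equiv} and Lemma \ref{l:p}\ref{pb} give
\begin{equation}\label{e:plaque}
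p=C^{\pm1}L(x)\,f^N_*\nu_{f^{-N}x}\quad\text{on }V(x),\qquad L(x)=1/w_N(f^{-N}x).
\end{equation}
In particular $p(V(x))\le CL(x)<\infty$. The measure $f^N_*\nu_{f^{-N}x}$ is the conditional measure of $\nu$ on the atom of $f^N\xi$ through $x$, and this atom contains $V(x)$.

Let $\eta$ be subordinate. For each $N$, the atoms of $\eta\vee f^N\xi$ are leafwise neighborhoods of almost every point. So they divide almost every atom of $\eta$, and of $f^N\xi$, into countably many pieces mod $0$. The conditional measures for $\eta$ and for $f^N\xi$ are therefore proportional on these pieces. With \eqref{e:plaque}, this proves \ref{m3}.

Formula \eqref{e:plaque} also shows that
\begin{equation}\label{e:null}
\nu(X)=0\ \Longrightarrow\ p(X\cap V(x))=0\text{ for a.e.\ }x.
\end{equation}
Hence $p(\St\cap V(x))>0$ for a.e.\ $x$, and Lemma \ref{l:lower} applies. This gives the first assertion of \ref{m1}. If $W$ is open and nonempty, then by \ref{H2} the open set $\bigcup_{k\ge0}f^{-k}W$ meets every plaque, and so has positive $p$-measure in it. By \eqref{e:null}, $\nu(W)>0$.

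\subsection{Generic points and uniqueness}
Fix $x\in\La$, a continuous function $\psi$, and $\gamma>0$. Choose $\theta\le r/4$ so that $\psi$ varies by at most $\gamma$ between points at distance at most $\theta$. Cover $\St\cap V(x)$ by countably many sets $Y\subset V(x)\cap T(\theta,\delta,Q)$, each of diameter less than the corresponding $\delta/2$. By full support and \eqref{e:null}, there is $y$ such that $Y\subset B(y,\delta)$ and $p$-a.e.\ point of $V(y)$ is generic for $\nu$. By Lemma \ref{l:p}\ref{pc}, the point $[y,z]$ is generic for $p$-a.e.\ $z\in Y$. For such $z$,
\[
\limsup_{n\to\infty}\Big|\frac1nS_n\psi(z)-\int\psi\,d\nu\Big|\le\gamma.
\]
Letting $\gamma\to0$, and letting $\psi$ run through a countable dense set, we see that $p$-a.e.\ point of $\St\cap V(x)$ is generic for $\nu$. Dominated convergence completes \ref{m1}.

The set $\St\cap V(x)$ and the measure $p$ do not depend on $\nu$, and $p(\St\cap V(x))>0$. Two stable equilibrium measures therefore have a common generic point, and so they are equal. We write $\mu=\nu$.

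\subsection{Gibbs bounds and product structure}
Given $x$, take a finite partition with $\mu$-null boundaries and diameter less than $5r$, one element of which contains $B(x,3r/4)$. Intersecting its elements with plaques gives a subordinate partition $\eta$. For $y\in B(x,r/4)$ we have $\eta(y)\supset B^u(y,r/2)$. So $c\le p(\eta(y))\le CL(y)$ for almost every such $y$, with constants independent of $x$.

Let $K$ be a block, $x\in K$ and $s\le r/4$. Choose $\delta$ with $K\subset T(s/2,\delta,Q)$. For $y\in B(x,\delta)$, the ball $B^u_n([y,x],s/2)$ lies in $B_n(x,s)\cap\eta(y)$. By Lemma \ref{l:lower} its $p$-measure is at least $cw_n(x)$. So \ref{m3} gives
\[
\mu(B_n(x,s))\ge c\,w_n(x)\int_{B(x,\delta)}L^{-1}\,d\mu.
\]
The integral is bounded below uniformly in $x$, by full support and compactness.

For the upper bound, let $s$ be so small that $K\subset T(\eps,s,Q)$. If $y\in B_n(x,s)$, then $y\in B^u_n([y,x],2\eps)$, so $w_n(y)\le e^{Q+Q_u}w_n(x)$. Also $\eta(y)\cap B_n(x,s)\subset B^u_n(y,2s)$. By Lemma \ref{l:p}\ref{pb} and Theorem \ref{t:finite},
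\[
p\big(\eta(y)\cap B_n(x,s)\cap f^{-n}K\big)\le e^{Q_u}w_n(y)\,p(K\cap V(f^ny))\le Cw_n(x).
\]
Dividing by $p(\eta(y))\ge c$ and integrating proves \ref{m2}.

For \ref{m4}, choose $\delta$ with $K\subset T(\eps,3\delta,Q)$. For $d(y,x)\le\delta$ we have $[y,Z]\subset\eta(y)$. If $y'$ is another such point in $\eta(y)$, then $[y',z]=[y,z]$ by uniqueness of the bracket. Thus the compact set $R$ meets $\eta(y)$ exactly in $[y,Z]$. By \ref{m3} and Lemma \ref{l:p}\ref{pc}, the restriction of $\mu^\eta_y$ to this set is $C^{\pm1}/p(\eta(y))$ times the image of $p|_Z$. Since $\mu(B(x,\delta))>0$, we get $\mu(R)>0$, and normalizing gives \ref{m4}.\qed

\section{Proofs of Theorems \ref{t:exist} and \ref{t:bdd}}\label{s:exist}

\subsection{Proof of Theorem \ref{t:exist}}
Suppose that $\mu$ exists, and take a block $K$ of positive measure. For a typical $x\in K$ we have $0<p(K\cap V(x))<\infty$. By \eqref{e:null}, $p$-a.e.\ point of $V(x)$ visits $K$ with frequency $\mu(K)$. This gives \eqref{e:rec}.

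Conversely, assume \eqref{e:rec}. The measure $p$ is finite on $K\cap V(x)$. So there are $c>0$ and infinitely many $N$ for which the points of $K\cap V(x)$ with at least $2cN$ visits to $K$ in $[0,N)$ have measure at least $c$. For each such point, at least $cN-1$ of these visits are preceded by at least $cN$ others. By Fubini's theorem there is $n\in[cN,N)$ such that, if $N$ is large,
\[
Y=\{y\in V(x)\cap K\cap f^{-n}K:y\text{ visits $K$ at least $cn$ times in }[0,n)\}
\]
has $p(Y)\ge c^2/2$. Let $E_n\subset Y$ be maximal among sets whose points have pairwise distance $d_n\ge r$. By Lemma \ref{l:p}\ref{pb} and Theorem \ref{t:finite},
\[
\frac{c^2}2\le\sum_{y\in E_n}p(B^u_n(y,r)\cap f^{-n}K)\le C\sum_{y\in E_n}w_n(y).
\]
Average the empirical measures of the orbit segments starting in $E_n$, with weights proportional to $w_n$. Misiurewicz's argument \cite[proof of Theorem 9.10]{Wal} shows that any limit $\nu$ of these averages satisfies
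\[
h_\nu(f)+\int\ph\,d\nu\ge\liminf\frac1n\log\sum_{y\in E_n}e^{S_n\ph(y)}\ge P.
\]
Since $K$ is compact, $\nu(K)\ge c$. So some ergodic component of $\nu$ is a stable equilibrium measure. This proves \ref{e1}.

For \ref{e2}, take ergodic measures $\nu_j$ with $h_{\nu_j}(f)+\int\ph\,d\nu_j\to P$ and $\nu_j\to\nu$. They are stable for large $j$. Choose $\alpha$ of diameter less than $\eps$ with $\nu$-null boundary. By Lemma \ref{l:entropy},
\[
h_\nu(f)\ge h_\nu(f,\alpha)\ge\limsup h_{\nu_j}(f,\alpha)=\limsup h_{\nu_j}(f).
\]
So $\nu$ is an equilibrium measure. Every ergodic equilibrium measure is stable by hypothesis, and Theorem \ref{t:main} gives uniqueness.\qed

\subsection{Proof of Theorem \ref{t:bdd}}
By the hypotheses and Lemmas \ref{l:p}\ref{pb} and \ref{l:lower}, for each $s\le r$ and all $y,n$ we have
\begin{equation}\label{e:ugibbs}
c\,w_n(y)\le p(B^u_n(y,s)\cap f^{-n}K_s)\le p(B^u_n(y,s))\le Cw_n(y).
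\end{equation}
Summing the upper bound over covers gives $p\le Cm$.

Let $Y\subset V(x)$ be compact, and let $Y_n$ be its $r\lambda^n$-neighborhood in the leaf. Let $E_n\subset Y$ be maximal among sets with pairwise distance $d_n\ge r$. The balls $B^u_n(y,r)$, $y\in E_n$, cover $Y$. The balls $B^u_n(y,r/2)$ are disjoint and lie in $Y_n$. So \eqref{e:ugibbs} gives
\begin{equation}\label{e:Y}
c\,p(Y)\le\sum_{y\in E_n}w_n(y)\le C\,p(Y_n\cap f^{-n}K_{r/2}).
\end{equation}
Note that $p(Y_n\setminus Y)\to0$. The second inequality therefore gives $m(Y)\le Cp(Y)$, and $m\le Cp$ follows by exhaustion and outer regularity. Also, \eqref{e:Y} gives $p(Y\cap f^{-n}K_{r/2})\ge c\,p(Y)$ for large $n$. Hence every compact set of positive measure meets $\St$, and so almost every point of every plaque is stable. Taking for $Y$ a block of positive measure, we obtain \eqref{e:rec} with $K=Y\cup K_{r/2}$. Thus $\mu$ exists.

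Finally, let $\nu$ be ergodic with $h^u_\nu(f)+\int\ph\,d\nu=P$. It is an equilibrium measure, since $h^u_\nu(f)\le h_\nu(f)$. The members of an $s$-packing of $\xi(x)$ give disjoint balls $B^u_n(y,s/2)\subset V(x)$, so \eqref{e:ugibbs} bounds its weight. Proposition \ref{p:scale} therefore applies with $K=\La$, and \eqref{e:below} shows that $\nu(\St)>0$. By Theorem \ref{t:main}, $\nu=\mu$. That $\mu$ itself satisfies the equation is Lemma \ref{l:entropy}.\qed

\end{document}
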